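\documentclass[12pt]{amsart}

\title[Embedding relatively hyperbolic groups]{Embedding relatively hyperbolic groups using a spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\ecodim}{eco-dim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hd}{\hat{d}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mackay and Sisto that quasi-isometric embeddability in a finite product of trees passes from the peripheral subgroups of a relatively hyperbolic group $G$ to $G$ itself. The trees are built directly from one geodesic spanning tree of the coned-off graph, without boundaries, projection complexes or distance formulas. If $m$ trees suffice for each peripheral subgroup then $\asdim(G)+m+1$ suffice for $G$, which slightly improves the original bound.
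\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Products of trees are among the simplest spaces with which a group can be compared, and a quasi-isometric embedding into one of them controls invariants such as asymptotic dimension and Hilbert compression. By work of Buyalo and Lebedeva \cite{Buy05,BL07}, a hyperbolic group $G$ embeds in a product of $\dim\partial_\infty G+1$ trees. Mackay and Sisto obtained the following counterpart for relatively hyperbolic groups, and the purpose of this paper is to give an elementary proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{MS13}}]\label{thm-main}
Let $G$ be hyperbolic relative to $H_1,\dots,H_n$, and assume that every $H_i$ has a quasi-isometric embedding in a product of $m$ metric trees. Then $\asdim(G)$ is finite, and $G$ has a quasi-isometric embedding in a product of
\[
  M=\max\{\asdim(G),m+1\}+m+1
\]
metric trees. In the other direction, if $G$ has a quasi-isometric embedding in a product of $N$ metric trees, then so does every $H_i$.
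\end{theorem}

Our proof uses only $\asdim(G)+m+1\leq M$ trees. Before describing it, we fix some terminology.

A \emph{metric tree} is an $\mathbb{R}$-tree. Products of trees carry the $\ell^1$ metric, and distances in trees and their products are written $\dist$. Following \cite{MS13}, we let $\ecodim(X)$ be the least number of metric trees in whose product $X$ quasi-isometrically embeds, or $\infty$ if there is no such number.

A family of subsets of a metric space $X$ is \emph{$D$-bounded} if its members have diameter at most $D$, and \emph{$r$-disjoint} if distinct members are at distance greater than $r$. The \emph{asymptotic dimension} $\asdim(X)$ is the least $k$ such that for every $r$ there is a $D$ for which $X$ is covered by $k+1$ families, each $D$-bounded and $r$-disjoint. Metric trees have asymptotic dimension at most one, and $\asdim$ is subadditive under products and monotone under quasi-isometric embeddings. Hence
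\begin{equation}\label{eq-asdim}
  \asdim(X)\leq\ecodim(X).
\end{equation}
See \cite{BD08,BS07} for these basic facts, and for the equivalence with the definition by multiplicity.

The embedding is built in two independent steps. The first concerns the coned-off graph $\hG$, and makes no assumption on the peripheral subgroups.

\begin{varthm}[Theorem \ref{thm-coned}]
For any relatively hyperbolic group $G$, we have $\ecodim(\hG)<\infty$ and $\ecodim(\hG)\leq\asdim(G)+1$.
\end{varthm}

The second recovers the distance lost in coning off. Its statement is part of \cite[Theorem 4.1]{MS13}, and we give it a new, direct proof.

\begin{varthm}[Theorem \ref{thm-periph}]
If $G$ is hyperbolic relative to $H_1,\dots,H_n$ and $\ecodim(H_i)\leq m$ for all $i$, then $G$ quasi-isometrically embeds in the product of $\hG$ and $m$ metric trees.
\end{varthm}

\begin{proof}[Proof of Theorem \ref{thm-main}]
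Theorem \ref{thm-periph} gives $\ecodim(G)\leq\ecodim(\hG)+m$. This is finite by the first part of Theorem \ref{thm-coned}, so $\asdim(G)<\infty$ by \eqref{eq-asdim}. By the second part, $\ecodim(G)\leq\asdim(G)+m+1\leq M$. The last assertion holds because each $H_i$ is undistorted in $G$ (Corollary \ref{cor-undistorted}).
\end{proof}

Apart from \eqref{eq-asdim}, the only results we quote are the equivalences between standard definitions.

\subsection{Earlier work}
The proof in \cite{MS13} takes the finiteness of $\asdim(G)$ from Osin \cite{Osi05}. It bounds the asymptotic dimension of the Bowditch space using the Hurewicz and union theorems, deduces a bound on the capacity dimension of the boundary, and applies Buyalo's embedding theorem \cite{Buy05}. The peripheral cosets are then handled using the quasi-trees of spaces of Bestvina, Bromberg and Fujiwara \cite{BBF15}, together with two distance formulas. The theory of projection complexes has since been simplified \cite{BBFS19}, and the theorem has been extended by Hume \cite{Hum17}, who showed in particular that $\ecodim(\hG)<\infty$, and by Nairne \cite{Nai24b}, who obtained binary trees when the $H_i$ are virtually abelian. These extensions also rely on projection complexes and on embedding theorems proved by way of the boundary.

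Several of our ideas come from this literature. The division into two steps is that of Mackay and Sisto, who also suggested that working with $\hG$ might improve their bound. Building one tree for each colour of a cover goes back to Dranishnikov \cite{Dra03}, and in the hyperbolic setting to Buyalo and Schroeder \cite{BS05,Buy05}. Projection along geodesics to evenly spaced spheres of $\hG$ is used in \cite{Osi05}. Assembling the peripheral pieces along a rooted tree is in the spirit of \cite{Hum17,Nai24a}. The facts in Section \ref{sec-relhyp} are known, and we include their short proofs. The simplification comes from two devices: the rule for merging geodesics in Section \ref{sec-coned}, which replaces the passage through the boundary, and the use of a spanning tree in Section \ref{sec-periph}, which replaces the projection complex and the distance formulas.

\section{Relatively hyperbolic groups}\label{sec-relhyp}

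Here we introduce the spanning tree and prove the one geometric lemma that we need.

\subsection{Definitions}
Let $G$ be a group with a finite generating set and word metric $d$, and let $H_1,\dots,H_n$ be finitely generated subgroups. The \emph{coned-off graph} $\hG$ consists of the Cayley graph, whose edges have length $1$, together with a \emph{cone vertex} for each left coset $Y$ of each $H_i$, joined to every element of $Y$ by an edge of length $1/2$. We denote the cone vertex by $Y$ as well, and write $\hd$ for the path metric of $\hG$. Note that $\hd\leq d$ on $G$, and that $(G,\hd)$ is quasi-isometric to $\hG$. A \emph{circuit} is an embedded closed edge path.

\begin{definition}\label{def-relhyp}
The group $G$ is \emph{hyperbolic relative to} $H_1,\dots,H_n$ if $\hG$ is Gromov hyperbolic and \emph{fine}, meaning that each edge lies in only finitely many circuits of any given length.
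\end{definition}

This formulation comes from Bowditch \cite{Bow12}. It is equivalent to the definition by horoballs adopted in \cite{MS13}; see \cite{Bow12} and \cite[Theorem 3.25]{GM08}.

\subsection{A geodesic spanning tree}
The \emph{height} of a point $x\in\hG$ is $|x|=\hd(1,x)$. Elements of $G$ have integer height, and cone vertices have height in $\mathbb{Z}+\frac12$. The Gromov product $(x|y)$ is defined by
\begin{equation}\label{eq-gromov}
  \hd(x,y)=|x|+|y|-2(x|y),
\end{equation}
and is at most $\min\{|x|,|y|\}$.

For each vertex $v\neq1$, choose the last edge of some geodesic from $1$ to $v$. The chosen edges form a spanning tree $\tau$ of $\hG$. We always write $[x,y]$ for the arc from $x$ to $y$ \emph{in $\tau$}. Each arc $[1,x]$ is a geodesic of $\hG$, while a general arc descends to its lowest vertex and then ascends. For $x\in G$ and an integer $0\leq t\leq|x|$, let $x_t\in G$ be the point of height $t$ on $[1,x]$. A \emph{crossing} of an arc is a triple $(u,Y,v)$ of consecutive vertices on it, where $Y$ is a cone vertex.

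Geodesic triangles in $\hG$ are uniformly thin \cite[III.H.1.17]{BH99}, so there is an integer $\delta\geq1$ such that $\hd(x_t,y_t)\leq\delta$ whenever $t\leq(x|y)$. As $\hG$ is fine and has finitely many $G$-orbits of edges, it has finitely many orbits of circuits of length at most $9\delta$. We can therefore fix $c\geq1$ such that
\begin{equation}\label{eq-fine}
  d(u,v)\leq c\quad\text{if $u,v\in G$ lie on a circuit of length at most $9\delta$.}
\end{equation}

Part (a) of the next lemma is due to Osin \cite[Section 4]{Osi05}, and part (b) is a case of Farb's bounded coset penetration property \cite{Far98}.

\begin{lemma}\label{lem-close}
Let $x,y\in G$.
\begin{itemize}
\item[(a)] For every integer $0\leq t\leq(x|y)-\delta$ we have $d(x_t,y_t)\leq c$.
\item[(b)] If $d(x,y)=1$, then $d(u,v)\leq c$ for every crossing $(u,Y,v)$ of $[x,y]$.
\end{itemize}
\end{lemma}

\begin{proof}
For integers $0\leq s,t\leq(x|y)$, consider the path from $x_t$ to $y_t$ made of $[x_t,x_s]$, a geodesic of $\hG$ from $x_s$ to $y_s$, and $[y_s,y_t]$. Call it $\alpha_t$ when $s=\max\{t-\delta,0\}$, and $\beta_t$ when $s=t+\delta$. Both paths have length at most $3\delta$. The middle geodesic stays within $\delta/2$ of height $s$, and is constant if $s=0$. So, except at their endpoints, $\alpha_t$ lies strictly below height $t$ and $\beta_t$ lies strictly above it.

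(a) Suppose $x_t\neq y_t$. After erasing loops from each, $\alpha_t$ and $\beta_t$ form a circuit of length at most $6\delta$ through $x_t$ and $y_t$. Now apply \eqref{eq-fine}.

(b) Let $w$ be the lowest vertex of $[x,y]$. By symmetry we may assume that $Y\in[w,x]$. Write $|Y|=t+\frac12$. Then $|x|\geq t+1$ and $|y|\geq t$, so $(x|y)\geq t$. Close up $[x,y]$ to a circuit using the Cayley edge from $x$ to $y$, and make the following replacements.
\begin{itemize}
\item If $t+1\leq(x|y)-\delta$, replace the subpath which runs from $x_{t+1}$ through $x$ and $y$ to $y_{t+1}$ by $\beta_{t+1}$.
\item If $Y\neq w$, so that $|w|\leq t$, replace $[x_t,y_t]$ by $\alpha_t$.
\end{itemize}
Neither $\alpha_t$ nor $\beta_{t+1}$ has a point of height $t+\frac12$. Thus the new closed path still visits $Y$ exactly once, between $u$ and $v$. Not counting $\alpha_t$, its length is at most $3\delta+2$ if the first replacement was made, and otherwise at most
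\[
  |x|+|y|+1-2t=2(x|y)+2-2t<2\delta+4.
\]
Its total length is therefore at most $9\delta$. Erasing loops from the part which joins $u$ to $v$ avoiding $Y$ leaves a circuit through $u$ and $v$, and \eqref{eq-fine} applies.
\end{proof}

The following well-known fact, for which see also \cite{DS05}, is a quick consequence.

\begin{corollary}\label{cor-undistorted}
Each $H_i$ is undistorted in $G$.
\end{corollary}

\begin{proof}
Let $Y$ be the cone vertex of the coset $H_i$. Lemma \ref{lem-close} holds for any choice of $\tau$, and since the non-trivial elements of $H_i$ have height $1$, we may choose $\tau$ to contain all edges at $Y$. For $x\in G$ let $\pi(x)\in H_i$ be the vertex following $Y$ on $[Y,x]$, so that $\pi$ fixes $H_i$ pointwise. If $\pi(x)\neq\pi(y)$ then $(\pi(x),Y,\pi(y))$ is a crossing of $[x,y]$. Hence $d(x,y)=1$ implies $d(\pi(x),\pi(y))\leq c$. Applying $\pi$ to a Cayley geodesic from $1$ to $h\in H_i$ expresses $h$ as a product of $d(1,h)$ elements of the finite set $\{g\in H_i: d(1,g)\leq c\}$.
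\end{proof}

\section{Embedding the coned-off graph}\label{sec-coned}

This section is devoted to the following result.

\begin{theorem}\label{thm-coned}
For any relatively hyperbolic group $G$, we have $\ecodim(\hG)<\infty$ and $\ecodim(\hG)\leq\asdim(G)+1$.
\end{theorem}

The point is that a cover of $(G,d)$ at a single scale is enough.

\begin{proposition}\label{prop-cover}
If $(G,d)$ is covered by families $\cU_1,\dots,\cU_k$, each $D$-bounded and $8c$-disjoint, then $\ecodim(\hG)\leq k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-coned}]
Let $k$ be the cardinality of a closed ball of radius $8c$ in $(G,d)$. Colour the elements of $G$ greedily with $k$ colours, so that distinct elements of the same colour are more than $8c$ apart. The proposition, applied to the families of singletons of each colour, shows that $\ecodim(\hG)$ is finite. If $\asdim(G)$ is finite, then by definition the proposition also applies with $k=\asdim(G)+1$.
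\end{proof}

\subsection{Merging geodesics}
The idea for the $i$th tree is to walk towards $1$ along $\tau$, stopping at evenly spaced heights. At each stop we pay one unit if we are within $c$ of a set in $\cU_i$, and we step sideways to a preferred point if we are within $4c$ of such a set. Two nearby walks then merge as soon as either of them pays, which gives the upper bound on distances. At each stop some colour pays, which gives the lower bound.

Fix an integer $L\geq D+9c+\delta$, and let $V$ be the set of elements of $G$ whose height is a multiple of $L$. Fix $i\in\{1,\dots,k\}$. A \emph{cluster} is a non-empty set of the form
\[
  \{v\in V: |v|=t,\ d(v,U)\leq4c\},\qquad t\geq 0,\ U\in\cU_i.
\]
The clusters are pairwise disjoint and have $d$-diameter at most $D+8c$. Let $q_i:V\to V$ send each cluster to one of its points, and fix all points outside the clusters. Define the \emph{parent} of $v\in V\setminus\{1\}$ to be
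\[
  \big(q_i(v)\big)_{|v|-L}.
\]
Joining each such $v$ to its parent gives a tree with vertex set $V$ and root $1$. Say that $v$ is \emph{$i$-marked} if $d(v,U)\leq c$ for some $U\in\cU_i$. Give the edge from $v$ to its parent length $1$ if $v$ is $i$-marked, and length $0$ if not. Contracting the edges of length $0$ yields a metric tree $T_i$.

For $x\in G$, let $\bar{x}$ be the highest point of $V$ on $[1,x]$, and let $f_i(x)$ be its image in $T_i$. For each multiple $t$ of $L$ with $0\leq t\leq|x|$, let $x^i_t\in V$ be the ancestor of $\bar{x}$ of height $t$. Here a vertex counts as its own ancestor, and ancestors are taken before contracting.

The sideways steps do not accumulate:

\begin{lemma}\label{lem-track}
For all such $x$ and $t$ we have $d(x^i_t,x_t)\leq c$.
\end{lemma}

\begin{proof}
We use downward induction on $t$. For $t=|\bar{x}|$ the two points are equal. Suppose that the bound holds for some $t\geq L$, and set $z=q_i(x^i_t)$. Then $|z|=t$ and $\hd(z,x_t)\leq d(z,x_t)\leq D+9c$, so $(z|x_t)\geq t-L+\delta$. Lemma \ref{lem-close}(a), applied to $z$ and $x_t$, gives $d(z_{t-L},x_{t-L})\leq c$. Since $z_{t-L}=x^i_{t-L}$, this completes the induction.
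\end{proof}

\subsection{The proof of Proposition \ref{prop-cover}}
Let $x,y\in G$. Let $A_i(x,y)$ be the set of multiples $t$ of $L$, with $0<t\leq|x|$, for which $x^i_t$ is $i$-marked and is not an ancestor of $\bar{y}$ in the $i$th tree. By construction,
\begin{equation}\label{eq-count}
  \dist(f_i(x),f_i(y))=\#A_i(x,y)+\#A_i(y,x).
\end{equation}

For the upper bound, suppose that $t\in A_i(x,y)$ and $t\leq(x|y)-\delta$. Lemmas \ref{lem-close}(a) and \ref{lem-track} give $d(x^i_t,y^i_t)\leq3c$. As $x^i_t$ is $i$-marked, these two points lie in one cluster, and so have the same parent. Therefore $A_i(x,y)$ contains nothing smaller than $t$. It follows that all but at most one element of $A_i(x,y)$ exceed $(x|y)-\delta$, whence
\[
  \#A_i(x,y)\leq\frac{|x|-(x|y)+\delta}{L}+2.
\]

For the lower bound, let $t$ be any multiple of $L$ with $(x|y)+c<t\leq|x|$. Choose $i$ so that $x_t$ belongs to a set in $\cU_i$. By Lemma \ref{lem-track}, $x^i_t$ is $i$-marked. If it were an ancestor of $\bar{y}$, then we would have $t\leq|y|$ and $x^i_t=y^i_t$, so $d(x_t,y_t)\leq2c$ by the same lemma. This would give $\hd(x,y)\leq|x|+|y|-2t+2c$, that is, $t\leq(x|y)+c$, a contradiction. So $t\in A_i(x,y)$, and
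\[
  \sum_{i=1}^k\#A_i(x,y)\geq\frac{|x|-(x|y)-c}{L}-1.
\]

Add to each estimate the one with $x$ and $y$ exchanged. By \eqref{eq-gromov} and \eqref{eq-count}, the map $f=(f_1,\dots,f_k)$ satisfies
\[
  \frac{\hd(x,y)-2c}{L}-2\leq\dist(f(x),f(y))\leq k\left(\frac{\hd(x,y)+2\delta}{L}+4\right).
\]
Thus $f$ quasi-isometrically embeds $(G,\hd)$ in $T_1\times\dots\times T_k$.\qed

\section{Embedding in a product of trees and the coned-off graph}\label{sec-periph}

It remains to account for the distance travelled inside peripheral cosets. We do this by replacing each cone vertex of $\tau$ by a tree.

\begin{theorem}\label{thm-periph}
If $G$ is hyperbolic relative to $H_1,\dots,H_n$ and $\ecodim(H_i)\leq m$ for all $i$, then $G$ quasi-isometrically embeds in the product of $\hG$ and $m$ metric trees.
\end{theorem}

\subsection{Blowing up the cone vertices}
By Corollary \ref{cor-undistorted} and left translation, there is a constant $\lambda\geq1$, and for each peripheral coset $Y$ a map $\phi_Y=(\phi_{Y,j})_j:Y\to\prod_{j=1}^mT_{Y,j}$ to a product of metric trees, such that
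\begin{equation}\label{eq-phi}
  d(u,v)/\lambda-\lambda\leq\dist(\phi_Y(u),\phi_Y(v))\leq\lambda d(u,v)+\lambda
\end{equation}
for all $u,v\in Y$. Let $e_Y\in Y$ be the vertex preceding the cone vertex $Y$ on $[1,Y]$. In each $T_{Y,j}$, collapse the closed ball of radius $\lambda c+\lambda$ about $\phi_{Y,j}(e_Y)$ to a point. The result is a metric tree, and distances change by at most $2(\lambda c+\lambda)$. After increasing $\lambda$, we may therefore assume that \eqref{eq-phi} holds and also that
\begin{equation}\label{eq-collapse}
  \phi_Y(u)=\phi_Y(e_Y)\quad\text{for all $u\in Y$ with $d(u,e_Y)\leq c$.}
\end{equation}

For $j=1,\dots,m$, form a metric tree $T'_j$ from $\tau$ as follows. Replace each cone vertex $Y$ by the tree $T_{Y,j}$. Whenever an edge of $\tau$ joined an element $u$ to $Y$, let it now join $u$ to $\phi_{Y,j}(u)$. Then contract every edge of $\tau$ to a point, so that only the trees $T_{Y,j}$ contribute to length.

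Each element of $G$ has an image in each $T'_j$, and this defines a map $g:G\to T'_1\times\dots\times T'_m$. The geodesic in $T'_j$ between the images of $x$ and $y$ follows $[x,y]$, running from $\phi_{Y,j}(u)$ to $\phi_{Y,j}(v)$ at each crossing $(u,Y,v)$. Summing over $j$, we get
\begin{equation}\label{eq-sum}
  \dist(g(x),g(y))=\sum_{(u,Y,v)}\dist(\phi_Y(u),\phi_Y(v)),
\end{equation}
where the sum is over the crossings of $[x,y]$.

\subsection{The proof of Theorem \ref{thm-periph}}
We show that the map $x\mapsto(x,g(x))$ from $(G,d)$ to $\hG\times T'_1\times\dots\times T'_m$ is a quasi-isometric embedding.

For the upper bound, suppose that $d(x,y)=1$. By Lemma \ref{lem-close}(b), every crossing $(u,Y,v)$ of $[x,y]$ has $d(u,v)\leq c$. Unless $Y$ is the lowest vertex of $[x,y]$, one of $u$ and $v$ is $e_Y$, and the corresponding term of \eqref{eq-sum} vanishes by \eqref{eq-collapse}. At most one term remains, and it is at most $\lambda c+\lambda$. So $g$ is Lipschitz, as is the inclusion of $G$ in $\hG$.

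For the lower bound, take any $x,y\in G$ and set $t=\max\{0,\lfloor(x|y)\rfloor-\delta\}$. Then $d(x_t,y_t)\leq c$, trivially if $t=0$ and by Lemma \ref{lem-close}(a) otherwise. The part of $[x,y]$ at height at least $t$ is either the whole arc or the union $[x,x_t]\cup[y_t,y]$. In both cases its length is at most
\[
  |x|+|y|-2t\leq\hd(x,y)+2\delta+2.
\]
This part is made of segments of length one, each a Cayley edge or a crossing of $[x,y]$. For a crossing $(u,Y,v)$, \eqref{eq-phi} gives $d(u,v)\leq\lambda\dist(\phi_Y(u),\phi_Y(v))+\lambda^2$. Adding up the $d$-distances across these segments, together with $d(x_t,y_t)$ in the second case, we obtain from \eqref{eq-sum} that
\[
  d(x,y)\leq\lambda\dist(g(x),g(y))+\lambda^2\big(\hd(x,y)+2\delta+2\big)+c.
\]
This is the required lower bound.\qed

\begin{thebibliography}{BBFS19}

\bibitem[BD08]{BD08}
G.~Bell and A.~Dranishnikov.
Asymptotic dimension.
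\emph{Topology Appl.}, 155:1265--1296, 2008.

\bibitem[BBF15]{BBF15}
M.~Bestvina, K.~Bromberg and K.~Fujiwara.
Constructing group actions on quasi-trees and applications to mapping class groups.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:1--64, 2015.

\bibitem[BBFS19]{BBFS19}
M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto.
Acylindrical actions on projection complexes.
\emph{Enseign. Math.}, 65:1--32, 2019.

\bibitem[Bow12]{Bow12}
B.~H. Bowditch.
Relatively hyperbolic groups.
\emph{Internat. J. Algebra Comput.}, 22(3):1250016, 2012.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}.
Springer, Berlin, 1999.

\bibitem[Buy05]{Buy05}
S.~Buyalo.
Capacity dimension and embedding of hyperbolic spaces into the product of trees.
\emph{Algebra i Analiz}, 17, 2005. Translation in \emph{St. Petersburg Math. J.}, 17:581--591.

\bibitem[BL07]{BL07}
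S.~Buyalo and N.~Lebedeva.
Dimensions of locally and asymptotically self-similar spaces.
\emph{Algebra i Analiz}, 19, 2007. Translation in \emph{St. Petersburg Math. J.}, 19:45--65.

\bibitem[BS05]{BS05}
S.~Buyalo and V.~Schroeder.
Embedding of hyperbolic spaces in the product of trees.
\emph{Geom. Dedicata}, 113:75--93, 2005.

\bibitem[BS07]{BS07}
S.~Buyalo and V.~Schroeder.
\emph{Elements of asymptotic geometry}.
European Mathematical Society, Z\"urich, 2007.

\bibitem[Dra03]{Dra03}
A.~Dranishnikov.
On hypersphericity of manifolds with finite asymptotic dimension.
\emph{Trans. Amer. Math. Soc.}, 355:155--167, 2003.

\bibitem[DS05]{DS05}
C.~Dru\c{t}u and M.~Sapir.
Tree-graded spaces and asymptotic cones of groups.
\emph{Topology}, 44:959--1058, 2005.

\bibitem[Far98]{Far98}
B.~Farb.
Relatively hyperbolic groups.
\emph{Geom. Funct. Anal.}, 8:810--840, 1998.

\bibitem[GM08]{GM08}
D.~Groves and J.~F. Manning.
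Dehn filling in relatively hyperbolic groups.
\emph{Israel J. Math.}, 168:317--429, 2008.

\bibitem[Hum17]{Hum17}
D.~Hume.
Embedding mapping class groups into a finite product of trees.
\emph{Groups Geom. Dyn.}, 11:613--647, 2017.

\bibitem[MS13]{MS13}
J.~M. Mackay and A.~Sisto.
Embedding relatively hyperbolic groups in products of trees.
\emph{Algebr. Geom. Topol.}, 13:2261--2282, 2013.

\bibitem[Nai24a]{Nai24a}
P.~S. Nairne.
Two new constructions in the theory of projection complexes.
arXiv:2404.02730, 2024.

\bibitem[Nai24b]{Nai24b}
P.~S. Nairne.
Embedding relatively hyperbolic groups into products of binary trees.
arXiv:2412.16029, 2024.

\bibitem[Osi05]{Osi05}
D.~Osin.
Asymptotic dimension of relatively hyperbolic groups.
\emph{Int. Math. Res. Not.}, (35):2143--2161, 2005.

\end{thebibliography}

\end{document}
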